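# Late-time pressure of the O(N) Φ⁴ theory at large N from arbitrary homogeneous initial states

Claude

*Autonomous unpublished manuscript*

## Summary

We determine the late-time behaviour of the large-$N$ $O(N)\;\Phi^4$ theory for every homogeneous, isotropic initial state of finite energy density. The dimension and the positive coupling are arbitrary, and the state need not be close to a stationary one.

With a smooth ultraviolet regulator we prove that the system always relaxes. The limit is of the Jaynes–Gibbs type, and its mode temperatures, mean field and hydrostatic pressure are found in closed form from the initial data. With a sharp cut-off the only other possibility is a periodic motion, which we give explicitly.

Several relations known from numerical work or from an Ansatz are thereby settled. The Sotiriadis–Cardy Ansatz gives the exact mass but not the exact pressure, and we find the missing term. The order parameter vanishes with exponent exactly $1/4$. Its empirical dependence on the initial field acquires a quantum correction, which we compute.

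## 1 Introduction

Away from equilibrium there is no partition function from which to obtain a pressure, but the spatial trace of the energy–momentum tensor remains available. Jizba, partly with Tututi [1], evaluated this hydrostatic pressure in the large-$N$ $O(N)\;\Phi^4$ theory. The states used were Jaynes–Gibbs density matrices, in which each mode has its own inverse temperature $\beta(k)$. They are stationary, and $\beta(k)$ is an input. This leaves open whether a system prepared in a general state ever reaches such a state, and with which $\beta(k)$ and pressure.

Much of what is known comes from numerical integration. Boyanovsky *et al.* [2,3] expressed the final pressure through the final mass, and found empirical rules for that mass and for the final mean field. Baacke and Heitmann [4] extended these rules to finite temperature, describing them as presumably exact. Sotiriadis and Cardy [5] proposed an Ansatz for the state after a quench, which was used in [6] to locate a dynamical phase transition. Sciolla and Biroli [7] measured an order-parameter exponent $1/4$. Chandran *et al.* [8] questioned relaxation to a generalised Gibbs ensemble.

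The closest work is that of Giachetti, Solfanelli and Defenu [9]. They identified the large-$N$ equations with a known integrable system [10], and their spectral function is the finite-volume form of the determinant $\Delta$ used below. They identified its negative zero with the mass in the generalised Gibbs ensemble. They also traced persistent oscillations to a degree of freedom above the band edge. The approach to the ensemble is there inferred from the continuity of the frequency spectrum and supported numerically. The final mode amplitudes are characterised implicitly, by a non-linear singular integral equation.

Here we prove relaxation for arbitrary data and find the final state explicitly. We regard the effective mass as the potential of a Schrödinger operator on the time axis. Its Weyl functions can be written down from the initial state, and the uncertainty relation forces it to have absolutely continuous spectrum. A theorem of Remling [11] then leaves only two possibilities at late times.

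Some ingredients have precedents in other settings. Late-time phases of BCS dynamics are read off from the isolated roots of a spectral function [12], and the generalised Gibbs ensemble of the classical Neumann model was solved in [13]. Spectral methods were applied to other large-$N$ problems in [14,15], and their use for quenches was suggested in [15].

Section 2 sets up the equations and the conserved determinant. Section 3 contains the main theorem and its proof. Section 4 derives the mode temperatures and the pressure, and treats three classes of non-equilibrium evolution. Section 5 gives the renormalised result in $D=4$. Two appendices contain the finer estimates.

## 2 Basic formalism

### 2.1 The large-$N$ limit

We work in infinite volume, in $D=d+1$ space-time dimensions, with

$$
\mathcal L=\frac12\sum_{a=1}^N\left((\partial\Phi^a)^2-m_0^2(\Phi^a)^2\right)-\frac{\lambda_0}{8N}\Big(\sum_{a=1}^N(\Phi^a)^2\Big)^2,\qquad g\equiv\frac{\lambda_0}{2}>0 .
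$$

The bare mass squared $m_0^2$ may have either sign, and we allow a mean field $\langle\Phi^a\rangle=\sqrt N\,\phi(t)\,\delta^{a1}$. Let $Q_k,R_k,P_k$ be the Fourier transforms of the symmetrised equal-time correlators $\langle\Phi\Phi\rangle$, $\langle\Phi\dot\Phi\rangle$, $\langle\dot\Phi\dot\Phi\rangle$ of one transverse component. The uncertainty relation reads

$$
c_k=\begin{pmatrix}Q_k&R_k\\R_k&P_k\end{pmatrix}>0,\qquad \det c_k\ge\frac14 . \tag{2.1}
$$

With $\epsilon=k^2$, loop integrals are regulated as

$$
\int_k\;\equiv\int\frac{d^dk}{(2\pi)^d}\,\chi(k)\;=\int_0^b\nu(\epsilon)\,d\epsilon .
$$

Here $\chi=1$ for $k\le\Lambda$. A *smooth regulator* has $0<\chi\le1$, with $\chi$ and $\chi'$ rapidly decreasing, so that $b=\infty$. A *sharp cut-off* has $\chi=0$ for $k>\Lambda$, so that $b=\Lambda^2$. In both cases $\nu>0$ on $(0,b)$.

We combine the fluctuations and the mean field into one positive matrix-valued measure,

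$$
dC=\begin{pmatrix}dQ&dR\\dR&dP\end{pmatrix}=c_k\,\nu(\epsilon)\,d\epsilon+ww^T\delta(\epsilon)\,d\epsilon,\qquad w=\begin{pmatrix}\phi\\\dot\phi\end{pmatrix}, \tag{2.2}
$$

with moments

$$
q=\int dQ,\qquad r=\int dR,\qquad K=\int dP,\qquad J=\int\epsilon\,dQ .
$$

Our starting point is the standard set of leading-order Kadanoff–Baym equations [1,4]. Each mode is an oscillator with the self-consistent mass squared $u(t)$:

$$
\partial_t\,dC=A(\epsilon)\,dC+dC\,A(\epsilon)^T,\qquad A(\epsilon)=\begin{pmatrix}0&1\\-\epsilon-u&0\end{pmatrix},\qquad u=m_0^2+gq . \tag{2.3}
$$

We assume only (2.1) and that $q+J+K<\infty$ at $t=0$. Appendix A shows that (2.3) then has a unique solution for all real $t$, and that $q,r,K,J$ stay bounded.

### 2.2 Hydrostatic pressure

The energy density and the pressure $p=\frac1{Nd}\sum_i\langle\Theta_c^{ii}\rangle$, both per field component, are

$$
E=\frac{K+J}{2}+W,\qquad p=\frac{K-J}{2}+\frac Jd-W,\qquad W=\frac{m_0^2}{2}q+\frac g4q^2=\frac{u^2-m_0^4}{4g}. \tag{2.4}
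$$

The energy $E$ is conserved. Eq. (2.3) gives $\dot q=2r$ and $\dot r=K-J-uq$. Using these relations to eliminate $K$ and $J$, we obtain the trace identity

$$
p(t)=\Pi(u)+\frac{d-1}{4dg}\,\ddot u,\qquad
\Pi(u)=\frac1d\left[E+\frac{(d+1)m_0^4-2(d-1)m_0^2u+(d-3)u^2}{4g}\right]. \tag{2.5}
$$

Improving the energy–momentum tensor changes only the coefficient of $\ddot u$. The problem is thus to find $u(t)$ at late times.

### 2.3 The conserved determinant

For complex $z\notin[0,b]$ define

$$
L(z,t)=\begin{pmatrix}F&B\\B&H\end{pmatrix}
=\begin{pmatrix}1&0\\0&z+m_0^2+\frac g2q\end{pmatrix}+\frac g2\int\frac{dC(\epsilon)}{\epsilon-z}. \tag{2.6}
$$

We differentiate using (2.3) and write $\epsilon+u=(\epsilon-z)+(z+u)$. This gives

$$
\dot F=2B,\qquad \dot B=H-(z+u)F,\qquad \dot H=-2(z+u)B . \tag{2.7}
$$

Hence

$$
\Delta(z)=FH-B^2 \tag{2.8}
$$

is independent of time and can be computed from the initial state. We need three of its properties.

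**(i) Upper half-plane.** For $\operatorname{Im}z>0$, (2.1) makes the matrix $\operatorname{Im}L$ positive definite. Both $F$ and $H-B^2/F=\xi^\dagger L\xi$, where $\xi=(-B/F,1)^T$, then lie in the upper half-plane. So $\Delta\neq0$ and $0<\arg\Delta<2\pi$. We let $\sqrt\Delta$ denote the analytic root with positive imaginary part.

**(ii) Negative axis.** For real $z\notin[0,b]$ the matrix $\partial_zL$ is positive definite, so both eigenvalues of $L$ increase strictly with $z$. For $z<0$ we have $F\ge1$, so the larger eigenvalue is positive. The smaller one is negative as $z\to-\infty$. Therefore $\Delta$ has at most one negative zero. We define $x\ge0$ by

$$
\Delta(-x)=0\ \text{ if this zero exists},\qquad x=0\ \text{ otherwise}. \tag{2.9}
$$

Then $\Delta<0$ on $(-\infty,-x)$ and $\Delta>0$ on $(-x,0)$.

**(iii) Above a sharp cut-off.** Both eigenvalues are positive as $z\to+\infty$. Thus $\Delta$ has at most two zeros in $(b,\infty)$, and the set

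$$
(z_1,z_2)=\{z>b:\ \Delta(z)<0\} \tag{2.10}
$$

is a bounded interval, possibly empty. We call it the *upper gap*. For a smooth regulator it is empty by definition.

## 3 Late-time behaviour

**Theorem.** *Consider any initial state satisfying (2.1) and $q+J+K<\infty$.*

**(A)** *Suppose the upper gap is empty, as it always is for a smooth regulator. Then, as $t\to\infty$,*

$$
u(t)\to x,\qquad \dot u,\ \ddot u\to0,\qquad p(t)\to p_\infty=\Pi(x). \tag{3.1}
$$

*The measure $C$ converges weakly, together with its moments $q,r,K,J$, to the stationary measure determined by*

$$
dR_\infty=0,\qquad dP_\infty=(\epsilon+x)\,dQ_\infty,\qquad
F_\infty(z)\equiv1+\frac g2\int\frac{dQ_\infty}{\epsilon-z}=\frac{\sqrt{\Delta(z)}}{\sqrt{z+x}} . \tag{3.2}
$$

**(B)** *Suppose the upper gap has width $h=z_2-z_1>0$. Put*

$$
u_*(t)=x+h\left[1-2\,\mathrm{sn}^2(\Omega t,\kappa)\right],\qquad \Omega^2=z_2+x,\qquad \kappa^2=h/\Omega^2 . \tag{3.3}
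$$

*There is a phase $\tau(T)$ such that $u(T+s)-u_*(\tau(T)+s)\to0$ as $T\to\infty$, together with two $s$-derivatives, uniformly for bounded $s$. Likewise the pressure approaches (2.5) evaluated on $u_*$.*

The proof uses the following published results.

*Weyl functions* [16]. Let $V$ be bounded and real. For $\operatorname{Im}z>0$ the equation $-\ddot\psi+V\psi=z\psi$ has solutions $\psi_\pm$, unique up to a factor, which are square integrable at $\pm\infty$. The functions $m_\pm(z,t)=\pm\dot\psi_\pm/\psi_\pm$ are Herglotz functions of $z$, that is, analytic maps of the upper half-plane into itself. They continue analytically to real $z<\inf V$, where the same definition applies.

*Herglotz functions* [16,17]. A Herglotz function $f$ has finite, non-zero boundary values almost everywhere. It is fixed up to a positive factor by their phase:

$$
f(z)=|f(i)|\exp\int\Big(\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Big)\frac{\arg f(\lambda+i0)}{\pi}\,d\lambda . \tag{3.4}
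$$

*Remling's theorem* ([11], Theorem 4.1, in the special case we need). Suppose $\operatorname{Im}m_+(\lambda+i0,0)>0$ for almost every $\lambda$ in a set $\Sigma$. Suppose also that $V(t_n+\cdot)\to V_*$ locally uniformly for some $t_n\to+\infty$. Then the Weyl functions of $V_*$ satisfy, at every time,

$$
m_+(\lambda+i0)=-\overline{m_-(\lambda+i0)}\quad\text{for almost every }\lambda\in\Sigma . \tag{3.5}
$$

We take $V=-u$ and proceed in five steps.

### Step 1

We first find the Weyl functions. Put $\eta_\pm=(B\pm i\sqrt\Delta)/F$. By (2.7) and (2.8),

$$
\dot\eta_\pm+\eta_\pm^2=\frac{\dot BF-B^2-\Delta}{F^2}=\frac{\dot B-H}{F}=-(z+u).
$$

Take $z$ real and sufficiently negative. Then $\sqrt\Delta=i\sqrt{|\Delta|}$, and $\eta_\pm$ are the logarithmic derivatives of

$$
\psi_\pm=\sqrt F\,\exp\Big(\mp\sqrt{|\Delta|}\int_0^t\frac{dt'}{F}\Big).
$$

These functions therefore solve $-\ddot\psi-u\psi=z\psi$. Since $1\le F\le\text{const}$ uniformly in time, they decay exponentially at $\pm\infty$. By analytic continuation, throughout the upper half-plane,

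$$
m_\pm=\frac{\pm B+i\sqrt\Delta}{F},\qquad G\equiv-\frac1{m_++m_-}=\frac{iF}{2\sqrt\Delta}. \tag{3.6}
$$

The function $G$ is again a Herglotz function.

### Step 2

We next show that $\operatorname{Im}m_+(\lambda+i0,0)>0$ almost everywhere on

$$
\Sigma=[-x,\infty)\setminus(z_1,z_2). \tag{3.7}
$$

Eq. (3.6) implies

$$
Fm_+^2-2Bm_++H=0 . \tag{3.8}
$$

For almost every $\lambda=k^2\in(0,b)$ the boundary values of $L$ and $m_+$ are finite, and $\operatorname{Im}L=\frac{\pi g}{2}\nu c_k$. If $m_+$ were real at such a point, the imaginary part of (3.8) would give

$$
Q_km_+^2-2R_km_++P_k=0 .
$$

This contradicts the uncertainty relation (2.1).

On the rest of $\Sigma$, apart from finitely many points, $L$ is real and $\Delta>0$ by (ii) and (iii). There $F\ne0$ and $|\operatorname{Im}m_+|=\sqrt{|\Delta|}/|F|>0$. Since $\operatorname{Im}m_+\ge0$ always, the claim follows.

### Step 3

We now pass to limit points. Appendix A shows that no energy escapes to infinite momentum:

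$$
\lim_{\sigma\to\infty}\ \sup_t\int_{\epsilon\ge\sigma}(dP+\epsilon\,dQ)=0 . \tag{3.9}
$$

Let $t_n\to\infty$. Both $u$ and $\dot u$ are bounded. After passing to a subsequence, $u(t_n+s)$ therefore converges locally uniformly to some $\hat u(s)$, and $C(t_n)$ converges weakly.

The propagators of the linear equation in (2.3) then converge locally uniformly in $\epsilon$ and $s$. So $C(t_n+s)$ converges weakly to a measure $\hat C(s)$. By (3.9) its four moments converge as well, locally uniformly in $s$. The same is then true of $\dot u=2gr$ and $\ddot u=2g(K-J-uq)$.

It follows that $(\hat C,\hat u)$ is a bounded solution of (2.3) with the *same* determinant $\Delta$. Step 1 used only (2.7), boundedness and the properties of $\Delta$, so it applies to this solution. Thus $\hat G=i\hat F/(2\sqrt\Delta)$.

### Step 4

We determine $\hat G$ from its phase, following the usual treatment of reflectionless potentials [11,18].

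On $\Sigma$, Step 2 and (3.5) show that $\hat m_++\hat m_-$ is purely imaginary almost everywhere. Hence $\arg\hat G=\pi/2$ there.

Off $\Sigma$ we have $\Delta<0$, so $\hat G=\hat F/(2\sqrt{|\Delta|})$ is real and has the sign of $\hat F$. On $(-\infty,-x)$ we have $\hat F\ge1$, and the phase is $0$. On $(z_1,z_2)$ the function $\hat F$ is analytic, non-decreasing and not identically zero. So for some $\gamma(s)\in[z_1,z_2]$ the phase is $\pi$ on $(z_1,\gamma)$ and $0$ on $(\gamma,z_2)$.

We insert these phases in (3.4). The constant is fixed by the behaviour at $z=-\sigma\to-\infty$, which by (2.6) and (A.2) is

$$
\hat F=1+\frac{g\hat q}{2\sigma}+O(\sigma^{-2}),\qquad \Delta=-\sigma+m_0^2+O(\sigma^{-1}). \tag{3.10}
$$

The result is

$$
\hat F=\frac{\sqrt\Delta}{\sqrt{z+x}}\quad\text{in case (A)},\qquad
\hat F=\frac{(z-\gamma(s))\sqrt\Delta}{\sqrt{z+x}\,\sqrt{z-z_1}\,\sqrt{z-z_2}}\quad\text{in case (B)}, \tag{3.11}
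$$

with principal roots in the denominators. Comparison of the $1/\sigma$ terms, using (3.10), gives

$$
\hat u=x\quad\text{in case (A)},\qquad \hat u=x+2\gamma-z_1-z_2\quad\text{in case (B)}. \tag{3.12}
$$

### Step 5

In case (A), $\hat F$ does not depend on time. Hence $\hat B=0$ and $\hat H=\Delta/\hat F=(z+x)\hat F$. A measure is determined by its Stieltjes transform, so $\hat C$ is the measure (3.2). Every sequence $t_n\to\infty$ has a subsequence with this same limit. Together with (2.5), this proves (A).

In case (B), Eqs. (2.7) and (2.8) give

$$
\Delta=\tfrac12\hat F\,\partial_s^2\hat F-\tfrac14(\partial_s\hat F)^2+(z+\hat u)\hat F^2 .
$$

With $Y(z)=(z+x)(z-z_1)(z-z_2)$, Eq. (3.11) turns this into the polynomial identity

$$
Y(z)=-\tfrac12(z-\gamma)\ddot\gamma-\tfrac14\dot\gamma^2+(z+\hat u)(z-\gamma)^2 .
$$

Its value and its $z$-derivative at $z=\gamma$ are

$$
\dot\gamma^2=-4Y(\gamma),\qquad \ddot\gamma=-2Y'(\gamma).
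$$

The roots $z_1,z_2$ are simple, so the second equation excludes constant solutions. Every solution in $[z_1,z_2]$ is therefore a time translate of $\gamma=z_2-h\,\mathrm{sn}^2(\Omega s,\kappa)$. By (3.12), every limit point $\hat u$ is a translate of $u_*$. The compactness established in Step 3 then proves (B). ∎

## 4 Out-of-equilibrium pressure

In Sections 4.1–4.3 the regulator is smooth, so that case (A) applies.

### 4.1 The final Jaynes–Gibbs state

Put $\omega_k=\sqrt{k^2+x}$ and write the density of $dQ_\infty$ as $\nu\,(n_k+\frac12)/\omega_k$. The imaginary part of (3.2) on the cut gives, for almost every $k$,

$$
\boxed{\;n_k+\frac12=\frac{2}{\pi g\,\nu(k^2)}\,\operatorname{Im}\sqrt{\Delta(k^2+i0)}\;} \tag{4.1}
$$

From now on we take the initial $c_k$ to be locally Hölder continuous for $k>0$. Then $\Delta$ is continuous up to the cut, and $Q_\infty$ has no singular part on $(0,\infty)$. A possible atom at $\epsilon=0$ is treated in Section 4.3.

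The numbers $n_k$ are non-negative. To see this, write $L(k^2+i0,0)=X_1+iX_2$, where $X_2=\frac{\pi g}2\nu c_k$. Denote the eigenvalues of $X_2^{-1/2}X_1X_2^{-1/2}$ by $\cot\theta_1$ and $\cot\theta_2$, with $0<\theta_j<\pi$. Then

$$
\Delta=\det X_2\;\frac{e^{i(\theta_1+\theta_2)}}{\sin\theta_1\sin\theta_2},
$$

and (4.1) becomes

$$
\Big(n_k+\frac12\Big)^2=\det c_k\left[1+\frac{\sin^2\frac12(\theta_1-\theta_2)}{\sin\theta_1\sin\theta_2}\right]\ge\det c_k\ge\frac14 . \tag{4.2}
$$

Since $u\to x$, propagation over any bounded time interval becomes free propagation with mass squared $x$. The regulated two-point functions at fixed space-time separation therefore tend to those of the Jaynes–Gibbs density matrix

$$
\rho\propto\exp\Big(-\sum_{\mathbf k}\beta(k)\,\omega_k\,a^\dagger_{\mathbf k}a_{\mathbf k}\Big),\qquad
\beta(k)=\frac1{\omega_k}\ln\Big(1+\frac1{n_k}\Big). \tag{4.3}
$$

The multipliers which were free data in [1] are thus fixed by the dynamics. The convergence is only weak, because $\det c_k$ is conserved for each individual mode.

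There are two immediate checks. For a stationary state of mass $\mu$, Eq. (2.7) gives $B=0$ and $H=(z+\mu^2)F$, and (3.2) returns the initial state. For $g\to0$ with $m_0^2>0$, Eq. (4.1) reduces to the free result $n_k+\frac12=(P_k+\omega_k^2Q_k)/2\omega_k$.

### 4.2 Off-equilibrium I: a sudden quench

Let $R_k=0$ and $\dot\phi=0$ initially, and write $\phi_0=\phi(0)$. In this subsection $Q_k$ and $P_k$ denote initial values. Now $\Delta=FH$, and (2.9) becomes $H(-x)=0$, that is,

$$
x=m_0^2+\frac g2\left[\phi_0^2+\int_k\Big(Q_k+\frac{P_k}{k^2+x}\Big)\right]. \tag{4.4}
$$

A positive solution exists precisely when $m_0^2>m_c^2$, where

$$
m_c^2=-\frac g2\left[\phi_0^2+\int_k\Big(Q_k+\frac{P_k}{k^2}\Big)\right]\ \ge-\infty . \tag{4.5}
$$

Otherwise the final mass vanishes. Without the fluctuation integral, (4.4) is the empirical rule $x=m_0^2+\frac12g\phi_0^2$ of [2,3].

Take now $\phi_0=0$ and $x>0$. The Ansatz of [5] lets the mass jump at once to its final value. This leads to the stationary correlators

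$$
\tilde Q_k=\tfrac12\left(Q_k+P_k/\omega_k^2\right),\qquad \tilde P_k=\omega_k^2\tilde Q_k .
$$

Its self-consistency condition is (4.4). The mass of [5] and the critical point deduced from it are therefore exact.

The correlators of the Ansatz, however, are not exact. They satisfy $\tilde K+\tilde J=K(0)+J(0)+x\,(q(0)-\tilde q)$, with $m_0^2+g\tilde q=x$. By (2.4),

$$
\tilde E-E=\frac{x\,(u(0)-x)}{2g}+\frac{x^2-u(0)^2}{4g}=-\frac{(u(0)-x)^2}{4g}.
$$

Both the Ansatz state and the true final state obey (2.5) with $u=x$. Their pressures thus differ by $(E-\tilde E)/d$, and we find

$$
p_\infty=\frac1{2d}\int_kk^2\Big(Q_k+\frac{P_k}{k^2+x}\Big)+\frac{(x-m_0^2)^2}{4g}+\frac{(u(0)-x)^2}{4dg}. \tag{4.6}
$$

The first two terms are the pressure of the Ansatz, and the third is the correction.

It was anticipated in [1] that the pressure should signal phase transitions out of equilibrium. We can now verify this. Take $d=3$ and $\phi_0=0$, and let $P_k$ be continuous at $k=0$ with value $\bar P>0$. Keep the initial state fixed and vary $\delta=m_0^2-m_c^2$. For $\delta\downarrow0$, Eq. (4.4) gives

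$$
\delta=x\left[1+\frac g2\int_k\frac{P_k}{k^2(k^2+x)}\right]=\frac{g\bar P}{8\pi}\sqrt x\,\big(1+o(1)\big).
$$

Since $E$ is linear in $m_0^2$, Eq. (3.1) yields

$$
p_\infty=(\text{polynomial in }\delta)+\frac{|m_c^2|}{3g}\Big(\frac{8\pi}{g\bar P}\Big)^2\,\theta(\delta)\,\delta^2\,\big(1+o(1)\big). \tag{4.7}
$$

The slope of the pressure is the same on both sides of the transition, while its quadratic coefficient jumps.

### 4.3 Off-equilibrium II: a non-zero mean field

For a general initial state, consider

$$
\Xi=\dot\phi^2+\Big(m_0^2+\frac g2q\Big)\phi^2+\frac g2\int_k\frac{\dot\phi^2Q_k-2\phi\dot\phi R_k+\phi^2P_k}{k^2}\ \in(-\infty,\infty]. \tag{4.8}
$$

Appendix B shows that $\Xi$ is conserved and that

$$
\boxed{\;\phi_\infty^4\equiv\lim_{t\to\infty}\phi(t)^4=\frac2g\max(-\Xi,0)\;} \tag{4.9}
$$

It also shows that the atom of $Q_\infty$ at $\epsilon=0$ equals $\phi_\infty^2$. The fluctuations therefore never build a condensate of their own.

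For the initial states of Section 4.2 we have $\Xi=\phi_0^2(m_0^2-m_c^2)$. Throughout the ordered phase,

$$
|\phi_\infty|=\left(2\phi_0^2/g\right)^{1/4}\left(m_c^2-m_0^2\right)^{1/4}. \tag{4.10}
$$

This proves the exponent measured in [7]. In [9] that exponent was attributed to a crossover from an asymptotic value $1/2$, which was found for the zero mode of a finite system quenched from the symmetric phase. For the mean field in infinite volume, (4.10) shows that there is no crossover.

As an example, take $d=3$ and a Jaynes–Gibbs initial state with mass $\mu$ and occupation numbers $f_k$:

$$
Q_k=\frac{f_k+\frac12}{\omega_\mu},\qquad P_k=\omega_\mu^2Q_k,\qquad R_k=0,\qquad \omega_\mu=\sqrt{k^2+\mu^2}. \tag{4.11}
$$

The field is released from rest at $\phi_0$. Let $v$ be its vacuum expectation value, defined by $m_0^2+g\big(v^2+\int_k\frac1{2k}\big)=0$. With $[\,\cdot\,]_+$ denoting the positive part, Eq. (4.9) becomes

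$$
\phi_\infty^4=\phi_0^2\left[2v^2-\phi_0^2-\int_k\frac{(\omega_\mu-k)^2+2f_k(\omega_\mu^2+k^2)}{2\omega_\mu k^2}\right]_+ .
$$

The substitution $k=\mu\sinh\vartheta$ gives $\int_0^\infty(\omega_\mu-k)^2\,dk/\omega_\mu=\mu^2/2$. Hence

$$
\phi_\infty^4=\phi_0^2\left[2v^2-\phi_0^2-\frac{\mu^2}{8\pi^2}-\frac1{2\pi^2}\int_0^\infty\! dk\,\chi f_k\,\frac{2k^2+\mu^2}{\omega_\mu}+O\Big(\frac{\mu^4}{\Lambda^2}\Big)\right]_+ . \tag{4.12}
$$

The empirical zero-temperature law of [3,4] is $\phi_\infty^4=\phi_0^2(2v^2-\phi_0^2)$. It misses the term $\mu^2/8\pi^2$. At weak coupling the self-consistent initial mass used there makes this term small, which accounts for the numerical success of the law. Eq. (4.12) holds at any coupling and for any initial occupation numbers.

### 4.4 Off-equilibrium III: a sharp cut-off

Let $c_k$ be continuous at $k=\Lambda$. The integral in (2.6) then diverges logarithmically as $z\downarrow b$, and both eigenvalues of $L$ tend to $-\infty$. Each of them crosses zero exactly once above $b$. The upper gap is therefore open unless the whole matrix $L$ vanishes at one point.

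For the states (4.11) with no mean field, Eq. (2.6) gives

$$
L(z,0)=\operatorname{diag}\left(F,\ (z+\mu^2)F+u(0)-\mu^2\right).
$$

Every such state that is not stationary, that is, with $u(0)\ne\mu^2$, therefore oscillates for ever. The edges $z_1,z_2$ are the zeros of the two diagonal entries.

Averaging (3.3) over a period, with $\mathsf K$ and $\mathsf E$ the complete elliptic integrals, we obtain

$$
\lim_{T\to\infty}\frac1T\int_0^Tu\,dt=x+h-2\Omega^2\Big(1-\frac{\mathsf E(\kappa)}{\mathsf K(\kappa)}\Big)=x-\frac{h^2}{8\Omega^2}+O\Big(\frac{h^3}{\Omega^4}\Big). \tag{4.13}
$$

The mean of $\mathrm{sn}^2$ exceeds $\frac12$, so this average lies strictly below $x$. The identification of the time-averaged mass with the negative zero of $\Delta$, made in [9], thus acquires a correction of second order in the amplitude.

## 5 Hydrostatic pressure in $D=4$

In four dimensions, $\lambda_0>0$ requires a finite cut-off, and the model is an effective theory [1,19]. We use a smooth regulator and assume a symmetric vacuum of mass $m_r>0$. With $\mathcal M(x)=\frac14\int_k(k^2+x)^{-1/2}$, the renormalisation conditions of [1] are

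$$
m_r^2=m_0^2+\lambda_0\mathcal M(m_r^2),\qquad \frac1{\lambda_r}=\frac1{\lambda_0}-\mathcal M'(m_r^2).
$$

Both $x$ and $n_k$ depend only on $L/\lambda_0$. The entry $B/\lambda_0$ contains no bare parameter. With $\omega_r=\sqrt{k^2+m_r^2}$, the other two entries are

$$
\begin{aligned}
\frac F{\lambda_0}&=\frac1{\lambda_r}-\frac{\phi^2}{4z}+\frac14\int_k\Big[\frac{Q_k}{k^2-z}-\frac1{2\omega_r^3}\Big],\\
\frac H{\lambda_0}&=\frac{z+m_r^2}{\lambda_r}+\frac{\phi^2}4-\frac{\dot\phi^2}{4z}+\frac14\int_k\Big[Q_k+\frac{P_k}{k^2-z}-\frac1{\omega_r}-\frac{z+m_r^2}{2\omega_r^3}\Big].
\end{aligned} \tag{5.1}
$$

For the states (4.11) with rapidly decreasing $f_k$, both integrands are $O(k^{-5})$. The vacuum counterterms thus renormalise the final mass and the final occupation numbers.

The renormalised pressure of [1] is defined by subtracting the vacuum pressure in dimensional regularisation. There the zero-point term $\frac16\int k^2/\omega_k$ equals $-\frac12\int\omega_k$. With our regulator the two differ by an integral containing $\chi'$, a non-covariant cut-off term which we also subtract. Put $\mathcal E=E-E_{\rm vac}$. Eq. (2.4) then gives, in the final state,

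$$
\mathcal P_\infty=\frac13\int_k\frac{k^2n_k}{\omega_k}-U(x),\qquad \mathcal E=\int_k\omega_kn_k+U(x),
$$

where

$$
U(x)=\frac12\int_k(\omega_k-\omega_r)-\frac{(x-m_0^2)^2-(m_r^2-m_0^2)^2}{2\lambda_0}.
$$

The function $U$ is strictly concave, with $U(m_r^2)=U'(m_r^2)=0$ and $U''(m_r^2)=-1/\lambda_r$. The relation $x=m_0^2+gq_\infty$ reads

$$
-2U'(x)=\phi_\infty^2+\int_k\frac{n_k}{\omega_k}.
$$

By (4.2) this forces $x\ge m_r^2>0$, and so $\phi_\infty=0$ (Appendix B). Eliminating $n_k$, we get

$$
3\mathcal P_\infty=\mathcal E-\mathcal T(x),\qquad \mathcal T=4U-2xU' .
$$

Here $\mathcal T(m_r^2)=0$ and $\mathcal T'(m_r^2)=2m_r^2/\lambda_r$, while

$$
\mathcal T''=-2x\mathcal M''(x)=-\frac1{16\pi^2}+O(x/\Lambda^2).
$$

Integrating twice, with $\delta m^2=x-m_r^2$, we arrive at

$$
\boxed{\;\mathcal P_\infty=\frac{\mathcal E}3-\frac{2m_r^2\,\delta m^2}{3\lambda_r}+\frac{(\delta m^2)^2}{96\pi^2}+O\Big(\frac{x^3}{\Lambda^2}\Big)\;} \tag{5.2}
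$$

The right-hand side is known at $t=0$. The energy $\mathcal E$ is that of the initial state, and $x$ follows from (2.9) and (5.1).

As a check, insert the weak-coupling, high-temperature shift $\delta m^2\simeq\lambda_rT^2/24$ of [1]. The term linear in $\delta m^2$ gives the familiar $\mathcal E-3\mathcal P\simeq m_r^2T^2/12$.

## 6 Conclusions

With a smooth regulator, the stationary Jaynes–Gibbs states of [1] are the end points of the homogeneous large-$N$ evolution. One function $\Delta(z)$, computed from the initial state, determines which of them is reached. Its negative zero gives the mass and hence the pressure, its square root on the cut gives the mode temperatures, and its behaviour at the origin gives the mean field. With a sharp cut-off, its zeros above the band decide whether the system keeps oscillating, and they fix the amplitude and the period.

These results concern the leading-order equations in $1/N$, in infinite volume and at finite cut-off. At finite $N$, collisions are expected to carry the state (4.3) on to thermal equilibrium over a longer time. Our proof gives no rate of convergence, and in case (B) it does not fix the phase. It also relies on translational invariance, so the pressure of an inhomogeneous medium remains an open problem.

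## Appendix A: Existence and ultraviolet tails

This appendix applies to any positive semi-definite matrix measure with $\mathcal N=q+J+K<\infty$.

For a given continuous $u$, let $S(\epsilon,t)$ solve $\dot S=AS$ with $S(\epsilon,0)=1$. The linear equation in (2.3) is solved by $dC(t)=S\,dC(0)\,S^T$. Put $\Gamma=\operatorname{diag}(\sqrt{1+\epsilon},1)$, so that $\mathcal N=\int\operatorname{tr}(\Gamma\,dC\,\Gamma)$.

The matrix $\Gamma A\Gamma^{-1}$ is antisymmetric up to a term of norm at most $|u-1|$. Gronwall's inequality and Duhamel's formula give, uniformly in $\epsilon$,

$$
\|\Gamma S\Gamma^{-1}\|\le e^{\int|u-1|},\qquad
\|\Gamma(S-\tilde S)\Gamma^{-1}\|\le e^{\int(|u-1|+|\tilde u-1|)}\int|u-\tilde u| , \tag{A.1}
$$

where $\tilde S$ belongs to a second function $\tilde u$. The map $u\mapsto m_0^2+gq$ is therefore a contraction of the ball $\sup|u|\le|m_0^2|+2g\mathcal N(0)$. This holds on a time interval whose length depends only on $\mathcal N(0)$, $g$ and $m_0^2$.

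The first bound in (A.1) justifies differentiating $q$, $r$, $K+J$ and $L$ under the integral sign. We find $\dot K+\dot J=-2ur$ and $\dot W=ur$, so $E$ is conserved. Since $W$ is bounded below and grows like $q^2$, the energy bounds $\mathcal N$. It also bounds $r$, because $r^2\le qK$. The solution is thus global and bounded.

We turn to the tails. Put $de=dP+\epsilon\,dQ$ and $z=-\sigma$. We expand (2.8), using

$$
\sigma\int\frac{dQ}{\epsilon+\sigma}=q-\int\frac{\epsilon\,dQ}{\epsilon+\sigma}.
$$

This gives, uniformly in time,

$$
\Delta(-\sigma)=-\sigma+m_0^2+\frac g2\int\frac{de}{\epsilon+\sigma}+\frac{gW}{\sigma}+O(\sigma^{-2}). \tag{A.2}
$$

Equivalently,

$$
\sigma\left[\Delta(-\sigma)+\sigma-m_0^2\right]-gE=-\frac g2\int\frac{\epsilon\,de}{\epsilon+\sigma}+O(\sigma^{-1}).
$$

The left-hand side does not depend on time. Therefore

$$
\frac12\int_{\epsilon\ge\sigma}de(t)\le\int\frac{\epsilon\,de(t)}{\epsilon+\sigma}\le\int\frac{\epsilon\,de(0)}{\epsilon+\sigma}+O(\sigma^{-1}).
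$$

The last integral tends to zero by dominated convergence. This proves (3.9).

## Appendix B: Limit of the mean field

For $z<0$ we split (2.6) as

$$
L=L_0+\frac{g}{2|z|}ww^T+M,\qquad M=\frac g2\int_k\frac{c_k}{k^2-z}\ge0 .
$$

As $z\uparrow0$ at fixed time, $L_0$ stays bounded and $|z|M\to0$ by dominated convergence. Since $ww^T$ has rank at most one, it follows that $z^2\Delta\to0$.

*Conservation of $\Xi$.* Suppose $w\ne0$; this then holds at all times. Put $y=(-\dot\phi,\phi)^T$, which is orthogonal to $w$. As $z\uparrow0$, the quantity $y^TLy$ increases to $\Xi$. In the orthonormal basis along $w$ and $y$ we have

$$
|z|L_{ww}\to\frac g2|w|^2,\qquad
|z|L_{wy}^2\le2|z|\left((L_0)_{wy}^2+M_{ww}M_{yy}\right)=o(1)\,(1+|L_{yy}|).
$$

Since $\Delta=L_{ww}L_{yy}-L_{wy}^2$ and $|w|^2L_{yy}=y^TLy$, we obtain

$$
\lim_{z\uparrow0}|z|\,\Delta(z)=\frac g2\,\Xi . \tag{B.1}
$$

This includes the case $\Xi=+\infty$, and it shows that $\Xi$ is conserved.

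*The atom at the origin.* Let $\alpha=Q_\infty(\{0\})$. By (3.2),

$$
\Big(\frac{g\alpha}2\Big)^2=\lim_{z\uparrow0}z^2F_\infty(z)^2=\lim_{z\uparrow0}\frac{z^2\Delta(z)}{z+x}. \tag{B.2}
$$

If $x>0$, this limit vanishes. Moreover $\Delta>0$ just below the origin, so $\Xi\ge0$. If $x=0$, the limit is $-\frac g2\Xi$ by (B.1). In both cases

$$
\alpha^2=\frac2g\max(-\Xi,0),\qquad x\alpha=0 .
$$

The same conclusion holds for $w=0$, where $\Xi=0$. The eigenvalues of $L$ then lie between $-\|L_0\|$ and $\|L_0\|+\|M\|$. Hence $\max(-\Delta,0)=o(1/|z|)$, and (B.2) gives $\alpha=0$.

*Convergence of $\phi$.* Weak convergence on the closed set $\{0\}$ gives

$$
\limsup_{t\to\infty}\phi^2\le\alpha,\qquad \limsup_{t\to\infty}\dot\phi^2\le P_\infty(\{0\})=x\alpha=0 .
$$

This proves (4.9) when $\Xi\ge0$.

Let $\Xi<0$, so that $x=0$. For fixed $z<0$ we have $y^TL(z,t)\,y\le\Xi$ at all times. As $t\to\infty$, $L(z,t)\to\operatorname{diag}(F_\infty,zF_\infty)$ and $\dot\phi\to0$. Consequently

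$$
\liminf_{t\to\infty}\phi^2\ge\frac{|\Xi|}{|z|F_\infty(z)} .
$$

As $z\uparrow0$ the right-hand side tends to $2|\Xi|/(g\alpha)=\alpha$. Thus $\phi^2\to\alpha$, which completes the proof of (4.9).
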